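\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\md}{\partial_t^{\bullet}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ha}{\mathcal H^{d-1}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
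\newcommand{\tv}{\tilde{\mathbf v}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\Sg}{\boldsymbol\Sigma}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bet}{\boldsymbol\eta}

\title{Weak-Strong Uniqueness and the Sharp Interface Limit for Non-Newtonian Two-Phase Flows with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two incompressible non-Newtonian fluids of different densities, separated by an interface with surface tension. Each fluid may obey a power law with any exponent $1<p<\infty$, or a yield stress law such as Bingham's, and the two laws need not be related. As long as the free boundary problem has a classical solution, we prove that it is the only measure-valued varifold solution. We also prove that weak solutions of the corresponding Navier-Stokes/Cahn-Hilliard model converge to it at an algebraic rate, for interface thickness $\eps$ and any mobility $\eps^3\ll m\ll1$. The viscosity may be zero or infinite on the interface. The proof rests on one-sided corrections of the classical velocity and stress.
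\end{abstract}

\section{Introduction}

Two kinds of models describe a pair of incompressible fluids with surface tension in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. In the sharp interface model the fluids occupy open sets $\Omega^\pm(t)$ with common boundary $\Gamma(t)$, and
\begin{equation}\label{sharp}
\left\{\begin{aligned}
\varrho_\pm(\partial_t\bv+\bv\cdot\nabla\bv)&=\Div\Sg-\nabla\bar\pi,\qquad \Div\bv=0&&\text{in }\Omega^\pm(t),\\
(\bD\bv,\Sg)&\in\A^\pm&&\text{in }\Omega^\pm(t),\\
[\bv]=0,\qquad[\Sg-\bar\pi\bI]\bn&=\sigma(\Delta s)\bn,\qquad \partial_ts+\bv\cdot\nabla s=0&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with $\bv=0$ on $\partial\Omega$. Here $s$ is the signed distance to $\Gamma(t)$, positive in $\Omega^+(t)$, and $\bn=\nabla s$. The jump $[\,\cdot\,]$ is the trace from $\Omega^+$ minus the trace from $\Omega^-$. The densities $\varrho_\pm$ and the surface tension $\sigma$ are positive constants. As in \cite{BGMS}, the viscous stress $\Sg$ and the symmetric gradient $\bD\bv$ are related through monotone graphs $\A^\pm$. The main example is
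\begin{equation}\label{HB}
\bS=\tau_*\frac{\bD}{|\bD|}+2\nu_*|\bD|^{p-2}\bD\quad\text{if }\bD\ne0,\qquad|\bS|\le\tau_*\quad\text{if }\bD=0,
\end{equation}
where $\nu_*>0$ and $\tau_*\geq0$. This is a power law for $\tau_*=0$. For $\tau_*>0$ it is the law of Bingham ($p=2$) or of Herschel and Bulkley.

The diffuse interface model replaces $\Gamma(t)$ by a layer of thickness $\eps$ in which an order parameter $\varphi$ passes from $-1$ to $1$. We use the model of Abels, Garcke and Gr\"un \cite{AGG} in the non-Newtonian form studied by Abels and Breit \cite{AB}:
\begin{equation}\label{diffuse}
\left\{\begin{aligned}
\partial_t(\varrho\bu)+\Div\big(\bu\otimes(\varrho\bu+\bJ)\big)-\tfrac12R\bu-\Div\bS+\nabla\pi&=-\eps\Div(\nabla\varphi\otimes\nabla\varphi),\\
\Div\bu=0,\qquad(\bD\bu,\bS)&\in\A(\varphi),\\
\partial_t\varphi+\bu\cdot\nabla\varphi=m\Delta\mu,\qquad\mu&=\eps^{-1}f'(\varphi)-\eps\Delta\varphi
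\end{aligned}\right.
\end{equation}
in $\Q_T=\Omega\times(0,T)$, with $\bu=0$ and homogeneous Neumann conditions for $\varphi,\mu$ on $\partial\Omega$. Here $m>0$ is the mobility, $\varrho=\varrho(\varphi)$, and
\[
\bJ=-m\varrho'(\varphi)\nabla\mu,\qquad R=-m\varrho''(\varphi)\nabla\varphi\cdot\nabla\mu .
\]
In the physical model $\varrho$ is affine and $R=0$. The term $R$ enters in \cite{AB} because a smooth potential does not confine $\varphi$, so that $\varrho$ has to be modified to stay positive.

Global solutions of both systems are available only in weak senses. For \eqref{diffuse} they were constructed in \cite{ADG} for Newtonian fluids, in \cite{ADT} for power-law fluids of equal densities, and in \cite{AB} for power-law fluids of different densities. For \eqref{sharp}, Plotnikov \cite{Pl} and Abels \cite{A07} introduced solutions in which a varifold represents the interface. For general power-law fluids, the stress in \cite{A07} is only the mean of a Young measure. One would like to know that these objects describe the flow \eqref{sharp} whenever that flow is regular.

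The results in this direction that we know of concern Newtonian fluids. Fischer and Hensel \cite{FH} proved weak-strong uniqueness of varifold solutions by a relative energy method. The method was carried over to phase fields in \cite{FLS,HL}. Abels, Fischer and Moser \cite{AFM} used it to derive \eqref{sharp}, with equal densities and viscosities, from a Navier-Stokes/Allen-Cahn system; see \cite{AFeM,AFLM} for results by matched asymptotics. For \eqref{diffuse}, Abels and Lengeler \cite{AL} proved subsequential convergence to varifold solutions if $m\gg\eps$. They also showed that the Young-Laplace law can fail in the limit if $m=\eps^\alpha$ with $\alpha>3$, in an example with inflow. For fixed $m$ the limit is a different system, of Mullins-Sekerka type.

We answer the question for a large class of non-Newtonian fluids. For a single fluid, weak-strong uniqueness follows from monotonicity of the stress alone. For two fluids it does not. The gradient of $\bv$ jumps across $\Gamma$, so one has to compare $\bu$ with a corrected field whose kink follows the interface of the weak solution \cite{FH}. The correction leaves an error in the strain rate, of the size of the square root of the relative energy. A linear stress absorbs this error by Young's inequality. The law \eqref{HB} does not do so near $\bD=0$ if $p<2$ or $\tau_*>0$. For $p>2$ the dissipation degenerates, and it no longer controls the velocity on the interface.

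Our remedy is to choose on which side of $\Gamma$ the errors fall. The jump of $\nabla\bv$ is bounded by the larger of the two strain rates. We build the velocity correction from kernels supported in cones that point into the fluid with the larger strain rate, and whose length is proportional to the jump. Up to a quadratically small remainder, the error then lies in a region whose thickness compensates the large viscosity. A second correction, of the stress, produces an error proportional to the stress and its gradient. It is therefore small where the dissipation degenerates.

We use the following assumptions, in which $I\supset[-1,1]$ is an open interval and $c_0,C_0>0$.
\begin{enumerate}
\item[(A1)] $f\in C^2(I)$, $f(\pm1)=0$, $f(\tau)\ge c_0(|\tau|-1)^2$, and $\tau f'(\tau)\ge0$ for $|\tau|\ge1$. Moreover $\sigma=\int_{-1}^1\sqrt{2f}\dd\tau$.
\item[(A2)] $\varrho\in C^2(I)$ is positive, $\varrho,1/\varrho,\varrho',\varrho''$ are bounded, and $\varrho(\pm1)=\varrho_\pm$.
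\item[(A3)] For $\tau\in I$, the set $\A(\tau)\subset\R^{d\times d}_{sym}\times\R^{d\times d}_{sym}$ is closed, and $\A(\pm1)=\A^\pm$. There is $q\in(1,2]$ with
\[
\bS:\bD\ge c_0(|\bD|^q+|\bS|^q)-C_0\qquad\text{for all }(\bD,\bS)\in\A(\tau).
\]
If $|\tau\mp1|\le1$, each point of $\A(\tau)$ of norm at most $M$ lies within distance $C_M|\tau\mp1|$ of $\A^\pm$.
\item[(A4)] Each of $\A^+$ and $\A^-$ is of one of the following two types. The inequalities are required for all points $(\bD_1,\bS_1)$, $(\bD_2,\bS_2)$ of the graph of norm at most $M$, for every $M$.
\begin{enumerate}
\item[(a)] $(\bS_1-\bS_2):(\bD_1-\bD_2)\ge c_M\big(|\bD_1-\bD_2|^2+|\bD_2|\,|\bS_1-\bS_2|^2\big)$.
\item[(b)] The graph contains $(0,0)$, and for some $p>2$, with $\kappa=(|\bD_1|+|\bD_2|)^{p-2}$,
\[
(\bS_1-\bS_2):(\bD_1-\bD_2)\ge c_M\kappa|\bD_1-\bD_2|^2,\qquad|\bS_1-\bS_2|\le C_M\kappa|\bD_1-\bD_2|.
\]
\end{enumerate}
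\end{enumerate}
Assumption (A1) covers the quartic potential and, after normalizing its minima, the logarithmic one. Assumptions (A3) and (A4) cover all power laws with $1<p<\infty$, the law \eqref{HB} with $1<p\le2$, and the Casson and Carreau laws, in any combination; see Appendix~\ref{app:laws}.

The notions of solution are defined in Section~\ref{sec:prelim}. Let $\bar\chi$ be the indicator function of $\Omega^+$. Let $\I(t)$ be the interfacial energy of the generalized solution, which for \eqref{diffuse} is $\int_\Omega(\frac\eps2|\nabla\varphi|^2+\frac1\eps f(\varphi))\dd x$. We measure the error by
\[
\err(t)=\|\bu(t)-\bv(t)\|_{L^2}+\|\varphi(t)-(2\bar\chi(t)-1)\|_{L^1}+\big|\I(t)-\sigma\Ha(\Gamma(t))\big|.
\]

\begin{theorem}\label{thm:unique}
Let $\A^\pm$ satisfy (A3) and (A4), and let \eqref{sharp} have a classical solution on $[0,T]$. There are $C,\theta>0$ such that every measure-valued varifold solution with $\err(0)\le1$ satisfies
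\[
\err(t)\le C\err(0)^\theta\qquad\text{for a.e. }t\in(0,T).
\]
If the initial data coincide, then $\bu=\bv$, the varifold is $\Gamma(t)$ with multiplicity one, and the defect measure vanishes. The Young measure is then concentrated at the strain rate $\bD\bv$, and it is the Dirac mass at $(\bD\bv,\Sg)$ wherever $\bD\bv\ne0$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let (A1)--(A4) hold, and let \eqref{sharp} have a classical solution on $[0,T]$. There are $C,\theta>0$ such that, for all $\eps,m\in(0,1]$, every weak solution of \eqref{diffuse} with $\err(0)\le1$ satisfies
\[
\err(t)\le C\Big(\err(0)+m+\frac{\eps^3}m+\|R\|_{L^1(0,T;L^2(\Omega))}\Big)^\theta\qquad\text{for a.e. }t\in(0,T).
\]
The constants depend on $f$ only through $c_0$ and $f|_{[-1,1]}$.
\end{theorem}

For affine $\varrho$ the last term is absent, and we obtain convergence whenever $\err(0)\to0$ and $\eps^3\ll m\ll1$. For the solutions of \cite{AB} the last term becomes negligible if the potential is steep outside $[-1,1]$. This gives the following statement, in which the diffuse solutions are known to exist.

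\begin{corollary}\label{cor}
Let $d\in\{2,3\}$ and $\partial\Omega\in C^4$. Let $\bS=2\nu_*(\varphi)|\bD\bu|^{p-2}\bD\bu$, where $p>\frac{2d+2}{d+2}$ and $\nu_*$ is Lipschitz and lies between positive constants. Let $\varrho$ satisfy (A2) on $\R$ and be affine near $[-1,1]$. Put
\[
f(\tau)=\tfrac14(1-\tau^2)^2+\kappa(|\tau|-1)_+^4,\qquad m=\eps^\alpha,\quad0<\alpha<3 .
\]
Suppose that \eqref{sharp} has a classical solution on $[0,T]$. Take the data $\bu(0)=\bv(0)$ and $\varphi(0)=\tanh(\vartheta(\cdot,0)/(\sqrt2\eps))$, with $\vartheta$ the truncated signed distance of Section~\ref{sec:prelim}. If $\kappa\ge\kappa(\eps)$ is large enough, the weak solutions constructed in \cite{AB} satisfy $\err(t)\le C\eps^{\theta'}$ for a.e.\ $t\in(0,T)$, with $C,\theta'>0$ independent of $\eps$ and $\kappa$.
\end{corollary}

The existence of the classical solution is a hypothesis, as in \cite{FH,AFM}. We refer to \cite{KPW} for local existence in the Newtonian case, and to \cite{HS} for smooth non-Newtonian laws near a flat interface. A simple example with a yield stress is a circular Bingham drop that rotates rigidly in a concentric Newtonian annulus while the motion decays. There $\bD\bv$ vanishes on one side of the whole interface. The exponent $\theta$ depends on $T$ and on the classical solution, and we do not claim an optimal rate.

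The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the relative energy, which is that of \cite{FH,FLS}. Section~\ref{sec:corr} constructs the two corrections, and Section~\ref{sec:proof} proves both theorems. Appendix~\ref{app:equi} estimates the failure of equipartition of energy, which was identified in \cite{AFM} as the critical term for small mobility. Appendix~\ref{app:laws} verifies the examples and proves Corollary~\ref{cor}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $(\nabla\bv)_{ij}=\partial_jv_i$, $\md=\partial_t+\bv\cdot\nabla$, $q'=q/(q-1)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Integrals without a domain are over $\Omega$ at a fixed time. Repeated Latin indices are summed. Constants $c,C$ may depend on the classical solution and on (A1)--(A4). They never depend on $\eps$, $m$, the generalized solution, or the parameter $\ell$ below.

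\begin{definition}\label{def:classical}
A solution of \eqref{sharp} on $[0,T]$ is \emph{classical} if the following holds.
\begin{enumerate}
\item[(i)] $\Omega^+(t)\Subset\Omega$. For some $s_0>0$, the closure of $U=\{|s|<3s_0\}$ lies in $\Omega\times[0,T]$, and $s\in C^4(\overline U)$.
\item[(ii)] $\bv$ is continuous on $\overline{\Q_T}$ and $C^1$ on the closure of each phase. The fields $\Sg,\bar\pi$ are bounded, and the bulk equations hold in distributions.
\item[(iii)] The restrictions of $\bv,\Sg,\bar\pi$ to $U\cap\Omega^\pm$ have extensions $\bv^\pm,\Sg^\pm,\bar\pi^\pm\in C^{1,1}(\overline U)$.
\end{enumerate}
\end{definition}

In $U$ let $x'=x-s\bn$ be the nearest point of $\Gamma(t)$, and let $\Pi=\bI-\bn\otimes\bn$. Since $\bv$ is continuous and solenoidal,
\begin{equation}\label{W}
[\nabla\bv]=\bW\otimes\bn,\qquad\bW\cdot\bn=0,\qquad|\bW|=\sqrt2\,|[\bD\bv]|.
\end{equation}
We extend $\bW$ to $U$ by $\bW(x,t)=\bW(x',t)$. It is Lipschitz in $(x,t)$. So is $\md\bv$ in $U$, because $\md$ is tangential to $\Gamma$.

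Both notions of generalized solution use the same four relations. In both cases
\[
\bu\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^q(0,T;W_0^{1,q}(\Omega)).
\]
Moreover $\Y_{x,t}$ is a measurable family of probability measures on $\A(\varphi(x,t))$, in the variables $(\bD',\bS')$. It has barycentre $(\bD\bu,\bS)$, and $\langle\Y,\bS':\bD'\rangle\in L^1(\Q_T)$. With $\hat\chi=\frac12(1+\varphi)$ we require, for a.e.\ $t$,
\begin{align}
\Big[\int\hat\chi\phi\Big]_0^t&=\int_{\Q_t}\hat\chi\partial_t\phi+(\hat\chi\bu-\tfrac m2\nabla\mu)\cdot\nabla\phi,\label{B1}\\
\Big[\int\varrho\phi\Big]_0^t&=\int_{\Q_t}\varrho\partial_t\phi+(\varrho\bu+\bJ)\cdot\nabla\phi+R\phi,\label{B2}\\
\Big[\int\varrho\bu\cdot\bet\Big]_0^t&=\int_{\Q_t}\varrho\bu\cdot\partial_t\bet+\big(\bu\otimes(\varrho\bu+\bJ)-\bS\big):\nabla\bet+\tfrac R2\bu\cdot\bet+\int_0^t\!\!\int_{\overline\Omega}\nabla\bet:\mathrm d\bK,\label{B3}\\
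\Big[\int\tfrac\varrho2|\bu|^2+\I\Big]_0^t&\le-\int_{\Q_t}\langle\Y,\bS':\bD'\rangle+m|\nabla\mu|^2.\label{B4}
\end{align}
The test functions are $\phi\in C^1(\overline{\Q_T})$ and solenoidal $\bet\in C^1(\overline{\Q_T})^d$ vanishing on $\partial\Omega$. By mollification in time, it suffices that they and their spatial gradients are continuous and that their time derivatives lie in $L^2(\Q_T)$.

\begin{definition}
A \emph{weak solution} of \eqref{diffuse} satisfies \eqref{B1}--\eqref{B4} with $\bK=\eps\nabla\varphi\otimes\nabla\varphi\dd x$ and $\I=\int(\frac\eps2|\nabla\varphi|^2+\frac1\eps f(\varphi))$. Here $\varphi\in L^\infty(0,T;H^1)$ takes values in $I$, and $f'(\varphi)\in L^2(\Q_T)$, $\mu\in L^2(0,T;H^1)$, $R\in L^1(0,T;L^2)$. The equation for $\mu$ holds weakly, with the Neumann condition for $\varphi$.
\end{definition}

The usual weak solutions with energy inequality are those for which $\Y$ is a Dirac mass. The next definition is modelled on \cite{A07,FH}. We also admit a concentration defect $\bM$ of the convective term, which is natural for small $p$.

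\begin{definition}
A \emph{measure-valued varifold solution} of \eqref{sharp} satisfies \eqref{B1}--\eqref{B4} with $m=0$, $\bJ=0$, $R=0$, $\varphi=2\chi-1$ and $\varrho=\varrho_-+[\varrho]\chi$, where $\chi(t)\in BV(\Omega;\{0,1\})$. Furthermore,
\[
\bK=\sigma\int_{\mathbb S^{d-1}}\bnu\otimes\bnu\dd\V_t+\bM_t,\qquad\I=\sigma\V_t(\overline\Omega\times\mathbb S^{d-1})+\tfrac12\operatorname{tr}\bM_t(\overline\Omega).
\]
Here $\V_t$ is a nonnegative measure on $\overline\Omega\times\mathbb S^{d-1}$ with first moment $\int_{\mathbb S^{d-1}}\bnu\dd\V_t=\nabla\chi(t)$ in $\Omega$, and $\bM_t$ is a positive semidefinite matrix-valued measure. Both are weakly measurable in $t$. Initially $\V_0=|\nabla\chi(0)|\otimes\delta_{\nabla\chi(0)/|\nabla\chi(0)|}$ and $\bM_0=0$.
\end{definition}

We treat the two cases together and put $\eps=0$ for varifold solutions. For $\eps>0$ let $\gamma=\sqrt{2f}$ on $[-1,1]$ and $\gamma=0$ elsewhere. This function is Lipschitz, and comparable to $1-|\tau|$ on $[-1,1]$. Writing $\gamma$ also for $\gamma(\varphi)$, we define
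\[
\chi=\frac1\sigma\int_{-1}^\varphi\gamma(\tau)\dd\tau\in[0,1],\qquad\bnu=\frac{\nabla\varphi}{|\nabla\varphi|},\qquad\V_t=|\nabla\chi|\dd x\otimes\delta_{\bnu}.
\]
In both cases let $\chi^*=\mathbf 1_{\{\varphi>0\}}$ and $\iota=2\chi^*-1$. If $\err(0)\le1$, then \eqref{B4} and (A3) bound $\|\bu\|_2$, $\I$ and $m\int_{\Q_T}|\nabla\mu|^2$. By (A1) and (A2),
\begin{equation}\label{close}
\|\varphi-\iota\|_2+\|\hat\chi-\chi\|_2+\|\chi-\chi^*\|_2+\|\varrho-\varrho_--[\varrho]\chi\|_2\le C\sqrt\eps .
\end{equation}

Let $\vartheta$ be a smooth odd nondecreasing function of $s$, equal to $s$ for $|s|\le s_0$ and locally constant for $|s|\ge2s_0$. Let $\bxi=\beta(s)\bn$, where $\beta\in C_0^\infty(-3s_0,3s_0)$ is even, $\beta(0)=1$, and $0\le\beta(s)\le1-cs^2$ for $|s|\le 3s_0$. For unit vectors $\bnu$,
\begin{equation}\label{tilt}
|\bnu-\bxi|^2+|(\bnu-\bxi)\cdot\bxi|+\vartheta^2\le C(1-\bxi\cdot\bnu).
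\end{equation}
On $\Gamma$ we have $\md s=0$, so $\md\bn+(\nabla\bv)^T\bn=\nabla(\md s)$ is normal there. By \eqref{W}, the field $(\nabla\bv)^T\bxi$ is Lipschitz. Hence
\begin{equation}\label{xi}
\md\bxi+(\nabla\bv)^T\bxi=O(1)\bxi+O(|\vartheta|),\qquad\big|\md|\bxi|^2\big|\le C\vartheta^2,\qquad\big|\nabla|\bxi|^2\big|+|\md\vartheta|\le C|\vartheta|.
\end{equation}
Since $\Div\bxi=\Delta s$ on $\Gamma$, the momentum balance in \eqref{sharp} gives, for solenoidal $\bz\in W^{1,q}_0(\Omega)$,
\begin{equation}\label{strong}
\int(\varrho_-+[\varrho]\bar\chi)\,\md\bv\cdot\bz+\Sg:\bD\bz=\sigma\int\bar\chi\,\bz\cdot\nabla\Div\bxi .
\end{equation}

The interface excess and the relative energy are
\[
\X=\I+\sigma\int\chi\Div\bxi,\qquad\E=\int\tfrac\varrho2|\bu-\bv|^2+\X+\int(\bar\chi-\chi)\vartheta .
\]
The last integrand equals $|\chi-\bar\chi||\vartheta|$. In both cases $\X\ge\sigma\int(1-\bxi\cdot\bnu)\dd\V_t$. For $\eps=0$ the difference of the two sides is $\frac12\operatorname{tr}\bM_t(\overline\Omega)$. For $\eps>0$, expanding the squares gives
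\begin{equation}\label{squares}
\int(\eps|\nabla\varphi|-\gamma)^2\le2\eps\X,\qquad\int|\eps\nabla\varphi-\gamma\bxi|^2+(1-|\bxi|^2)\gamma^2\le2\eps\X .
\end{equation}
For bounded $\phi$, rearrangement on each normal segment shows that
\begin{equation}\label{layer}
\int_{\Gamma(t)}\Big(\int_{-3s_0}^{3s_0}|\phi(x'+\tau\bn)|\dd\tau\Big)^2\dd\Ha\le C\|\phi\|_\infty\int_{U(t)}|\phi||s| .
\end{equation}
We apply this to $\chi-\bar\chi$ and use $\X=\I-\sigma\Ha(\Gamma(t))+\sigma\int(\chi-\bar\chi)\Div\bxi$. The result is
\begin{equation}\label{equiv}
\E\le C(\err+\sqrt\eps),\qquad\err\le C(\sqrt{\E}+\sqrt\eps).
\end{equation}

\section{The Corrected Classical Solution}\label{sec:corr}

Let $\delta=0$ for varifold solutions, and otherwise
\[
\delta=\sqrt\eps+\sqrt m+\sqrt{\eps^3/m}+\|R\|_{L^1(0,T;L^2)}.
\]
Fix $\ell>0$ with $\delta^{1/(d+2)}\le\ell\le\ell_0$, where $\ell_0$ is a small constant. Put
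\[
L=|\log\ell|,\qquad e=e(t)=\X+\int(\bar\chi-\chi)\vartheta+\ell .
\]
The estimates of this section hold for $t=0$ and for a.e.\ $t>0$.

A subscript $\ell$ denotes spatial mollification at scale $\ell$, which we use only in $U$. We have $\|\chi_\ell-\chi\|_{L^1(U(t))}\le C\ell$, and \eqref{close} gives $\|\hat\chi_\ell-\chi_\ell\|_{C^1(U(t))}\le C\ell$. Moreover $\int_{U(t)}|\nabla\chi_\ell|\le\int\mathrm d\V_t$ and $|\bxi_\ell-\bxi|\le C\ell$. So $h=\hat\chi_\ell-\bar\chi$ satisfies
\begin{equation}\label{h}
|h|+\ell|\nabla\hat\chi_\ell|\le C,\qquad\int_{U(t)}|\hat\chi_\ell-\chi^*|+|h||s|+\big(|\nabla\hat\chi_\ell|-\bxi\cdot\nabla\hat\chi_\ell\big)\le Ce .
\end{equation}
Note that $\Pi\nabla h=\Pi\nabla\hat\chi_\ell$ in distributions. All errors will be dominated by the functions
\[
g=(|h|+|\Pi\nabla h|)\mathbf 1_{\{|s|<s_0\}},\qquad P_r(x)=\min\Big\{1,\ r^{1-d}\int_{B_r(x)}g\Big\},\qquad P=\int_0^{s_0}P_r\,\frac{\mathrm dr}r .
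\]
The function $P$ is supported in $U$.

\begin{lemma}\label{lem:P}
There are a splitting $g=g_1+g_2$ into nonnegative functions and $H\in L^2(\Gamma(t))$ such that
\begin{equation}\label{split}
\int(g_1+g|s|)+\|H\|^2_{L^2(\Gamma(t))}\le Ce,\qquad\int_{B_r(x)}g_2\le Cr^{d-1}H(x')\quad(x\in U(t),\ r>0).
\end{equation}
Furthermore, for $2\le p<\infty$,
\begin{equation}\label{P}
P\le CL,\quad\int P^p\le C_pe,\quad\int P^2\dd\V_t\le CL^2e,\quad\int(|\chi-\bar\chi|+|\chi^*-\bar\chi|)P\le CLe .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal W$ be either $\V_t$ restricted to $U(t)$, or $|\nabla\hat\chi_\ell|\dd x\otimes\delta_{\nabla\hat\chi_\ell/|\nabla\hat\chi_\ell|}$ on $U(t)$. Its first moment is the gradient of a bounded function $\phi$, and $\int(1-\bxi\cdot\bnu)\dd\mathcal W\le Ce$. For $0\le\psi\in C^1(\Gamma(t))$ we have $\bxi\cdot\nabla(\psi(x'))=0$. Therefore
\[
\int\psi(x')\,\bxi\cdot\bnu\dd\mathcal W=-\int\phi\,\psi(x')\Div\bxi\le C\int_{\Gamma(t)}\psi\dd\Ha .
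\]
So the image of $\mathcal W$ under $x\mapsto x'$ exceeds $C\Ha$ by a measure of mass at most $Ce$. Multiplying $\mathcal W$ by the corresponding Radon-Nikodym densities, we write $\mathcal W=\mathcal W_1+\mathcal W_2$. Here $\mathcal W_1$ has mass at most $Ce$, and the image of $\mathcal W_2$ is at most $C\Ha$.

Take the second choice of $\mathcal W$. On $\{|s|<s_0\}$ put $g_1=|\Pi\bnu|\mathcal W_1$ and $g_2=|h|+|\Pi\bnu|\mathcal W_2$. Let $\bar g$ be the density of the image of $g_2\dd x$ on $\Gamma(t)$. Since $|\Pi\bnu|\le|\bnu-\bxi|$, the Cauchy-Schwarz inequality and \eqref{tilt}, \eqref{layer}, \eqref{h} give $\|\bar g\|_{L^2}^2+\int g|s|\le Ce$. Let $H$ be the Hardy-Littlewood maximal function of $\bar g$ on $\Gamma(t)$. The map $x\mapsto x'$ is Lipschitz, and \eqref{split} follows.

Let $a_i(x)=r^{1-d}\int_{B_r(x)}g_i$. Then $P_r\le a_1+a_2$ and $P_r^2\le2a_1+2a_2^2$. We have $\int a_1\le Cre$, $a_2\le CH(x')$, and
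\[
\int a_2^2\le Cr^{2-d}\int g_2(y)\int_{B_{2r}(y)}g_2\dd y\le Cr\int_{\Gamma(t)}\bar gH\dd\Ha\le Cre .
\]
As $P_r\le1$, this yields $\|P_r\|_p\le(Cre)^{1/p}$ for $p\ge2$. Integration in $\mathrm dr/r$ gives the second bound in \eqref{P}.

Now take the first choice of $\mathcal W$. Since $\mathcal W_2(B_r(y))\le Cr^{d-1}$, we have $\int a_1\dd\mathcal W_2\le C\int g_1$. Hence
\[
\int P_r^2\dd\V_t\le Ce+C\int g_1+C\|H\|^2_{L^2}\le Ce .
\]
Likewise \eqref{layer} and \eqref{close} give $\int(|\chi-\bar\chi|+|\chi^*-\bar\chi|)P_r\le Ce$. Finally, $g\le C/\ell$ implies $\int_0^{\ell^2}P_r\dd r/r\le C\ell$, while $\int_{\ell^2}^{s_0}\mathrm dr/r\le CL$. The remaining three bounds follow.
\end{proof}

We now introduce kernels supported in cones. They come from Sobolev's integral representation, and their use for the symmetric gradient goes back to Reshetnyak and Smith \cite{Re,Sm}. Fix $\eta_0\in C_0^\infty(B_{1/8})$ with integral one. For a unit vector $\mathbf e$ and $\lambda>0$ put $\eta=\eta_0(\cdot-\mathbf e/2)$ and
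\[
N^{jk}(y)=\int_0^\lambda y_jy_k\,r^{-d}\eta(y/r)\,\frac{\mathrm dr}r,\qquad N^0(y)=\lambda^{1-d}\big(\eta+\Div(y\eta)\big)(y/\lambda).
\]
For a test function $\phi$ we have $\int N^{jk}\partial_j\partial_k\phi=\int\eta(y)\int_0^\lambda r\frac{\mathrm d^2}{\mathrm dr^2}\phi(ry)\dd r\dd y$. Integration by parts gives
\begin{equation}\label{N}
\partial_j\partial_kN^{jk}=\delta_0-\lambda^{-1}N^0 .
\end{equation}
The kernels are supported in $\{|y|\le\lambda,\ \mathbf e\cdot y\ge\frac34|y|\}$. Each first derivative of $N^{jk}$ has the form
\begin{equation}\label{pieces}
\int_0^\lambda r^{1-d}\phi(y/r)\,\frac{\mathrm dr}r,\qquad\phi\in C_0^\infty(B_{1/8}(\mathbf e/2)),
\end{equation}
with uniformly bounded $\phi$. By the Fourier transform, convolution with $\nabla^2N^{jk}$ is bounded on $L^2$, uniformly in $\lambda$ and $\mathbf e$.

Below, $B(X,\lambda)$ denotes a space-time ball intersected with $\R^d\times[0,T]$. Fix $\lambda_0\le s_0/2$ so small that, for $X\in\Gamma$, we have $|s|<s_0$ and $|\bn-\bn(X)|\le\frac14$ on $B(X,4\lambda_0)$. Define
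\[
P_*(x)=\int_{|x-y|\le s_0}\frac{g_1(y)}{|x-y|^{d-1}}\dd y+\int_{|x-y|\le4|s(y)|}\frac{g(y)}{|x-y|^{d-1}}\dd y .
\]
By \eqref{split}, $\int P_*\le Ce$.

\begin{lemma}\label{lem:cone}
Let $X\in\Gamma$, $\lambda\le\lambda_0$ and $\mathbf e=\pm\bn(X)$. Let $N$ be $N^0$ or a first derivative of some $N^{jk}$. Suppose that $\psi$ is supported in $B(X,2\lambda)$, that $|\psi|\le Cg$, and that $\psi=\psi_0+\Div\boldsymbol\psi_1$ with $|\psi_0|+|\boldsymbol\psi_1|\le C$. Then the spatial convolution $N*\psi$ is supported in $B(X,3\lambda)$, and
\[
|N*\psi|\le CP,\qquad|N*\psi|\le CP_*+CH(x')\mathbf 1_{\Omega^\pm}.
\]
\end{lemma}

\begin{proof}
The convolution of $\psi$ with $r^{1-d}\phi(\cdot/r)$ is bounded by $Cr^{1-d}\int_{B_r(x)}g$. By the divergence form of $\psi$, it is also bounded by $C$. So it is at most $CP_r$, and \eqref{pieces} gives the first estimate. For $N^0$ we obtain the bound $CP_r$ for every $r\in[\lambda,2\lambda]$, which suffices.

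For the second estimate we use $|N(y)|\le C|y|^{1-d}$. The contribution of $g_1$, and that of the points $y$ with $|x-y|\le4|s(y)|$, are bounded by $CP_*$. For any other contributing point, $x-y$ lies in the cone, so $\pm(s(x)-s(y))\ge\frac12|x-y|$. It follows that
\[
\tfrac14|x-y|\le\pm s(x)\le\tfrac54|x-y| .
\]
Hence $x\in\Omega^\pm$, and these points contribute at most $C|s(x)|^{1-d}\int_{B_{4|s(x)|}(x)}g_2\le CH(x')$.
\end{proof}

For $a>0$ let $\Phi_a(Z)=\min\{|Z|,|Z|^2/a\}$, and let $\Phi_0(Z)=|Z|$. By distinguishing which summand is larger, one sees that
\begin{equation}\label{Phi}
|Z|\le|Z_1|+|Z_2|\quad\Longrightarrow\quad\Phi_a(Z)\le2|Z_1|+4\Phi_a(Z_2).
\end{equation}

\begin{proposition}[Correction of the velocity]\label{prop:w}
There is a solenoidal field $\bw$, supported in $\{|s|<s_0\}$, such that $\tv=\bv+\bw$ is an admissible test field in \eqref{B3} and
\begin{equation}\label{gradw}
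\nabla\bw=h\,\zeta\bW\otimes\bn+\bE .
\end{equation}
Here $\zeta$ is a scalar function such that $\zeta\bW$ is Lipschitz and equals $\bW$ on $\Gamma$. Moreover,
\begin{gather}
|\bw|\le C,\qquad|\bw|+|\bE|\le CP,\qquad\int\Phi_{|\bD\bv|}(\bE)\le Ce,\label{w1}\\
\|\md\bw\|_2\le C\big(\|\bu-\bv\|_2+\sqrt e+m\|\nabla\mu\|_2\big).\label{w2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: covering.}
For a small constant $\kappa_0$, the function $\kappa_0|\bW|$ is at most $\lambda_0$ and has a small Lipschitz constant. By Vitali's lemma we cover $\Gamma\cap\{\bW\ne0\}$ by balls
\[
B_\alpha=B(X_\alpha,\lambda_\alpha),\qquad X_\alpha\in\Gamma,\qquad\lambda_\alpha=\kappa_0|\bW(X_\alpha)|,
\]
such that the balls $\frac15B_\alpha$ are disjoint. On $4B_\alpha$, the function $|\bW|$ lies between $\frac12|\bW(X_\alpha)|$ and $2|\bW(X_\alpha)|$. So the balls $4B_\alpha$ have bounded overlap.

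Choose Lipschitz functions $\zeta_\alpha\ge0$ supported in $2B_\alpha$, with $|\nabla_{x,t}\zeta_\alpha|\le C/\lambda_\alpha$, whose sum $\zeta\le1$ equals one on $\Gamma\cap\{\bW\ne0\}$. The functions $\zeta_\alpha\bW$ and $\zeta\bW$ are uniformly Lipschitz.

By \eqref{W}, for each $\alpha$ there is a sign with $|\bD\bv^\pm(X_\alpha)|\ge\frac13|\bW(X_\alpha)|$. We use the kernels with $\lambda=\lambda_\alpha$ and $\mathbf e=\pm\bn(X_\alpha)$, for this sign. Let $\mathcal N$ be the union of the corresponding sets $3B_\alpha\cap\Omega^\pm$. If $\kappa_0$ is small, then
\begin{equation}\label{good}
|s|\le C|\bW|\quad\text{and}\quad|\bD\bv|\ge\tfrac18|\bW|\qquad\text{on }\mathcal N .
\end{equation}

\textbf{Step 2: definition and gradient.}
Put
\[
G^{ia}_{jk}=h\,A^{ia}_{jk},\qquad A^{ia}_{jk}=\zeta_\alpha(W_in_a-n_iW_a)\,n_jn_k,\qquad(\bw_\alpha)_i=\partial_aN^{jk}*G^{ia}_{jk},
\]
and $\bw=\sum_\alpha\bw_\alpha$. Each $\bw_\alpha$ is solenoidal, because $G$ is antisymmetric in $i,a$. We have $|A|\le C\lambda_\alpha$ and $|\nabla_{x,t}A|\le C$. For any field $G_{jk}$, \eqref{N} gives
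\begin{align*}
\partial_a\partial_b(N^{jk}*G_{jk})=G_{ab}-N^0*\frac{G_{ab}}{\lambda_\alpha}&+\partial_aN^{jk}*(\partial_bG_{jk}-\partial_kG_{jb})\\
&+\partial_kN^{jk}*(\partial_aG_{jb}-\partial_jG_{ab}).
\end{align*}
We apply this to $G^{ia}_{jk}$ and sum over $a$. The first term becomes $h\zeta_\alpha W_in_b$. In the two brackets, $\nabla h$ occurs only in combinations $n_k\partial_bh-n_b\partial_kh$, which are bounded by $2|\Pi\nabla h|$. So both brackets, and also $G/\lambda_\alpha$ and $G$, satisfy the hypotheses of Lemma~\ref{lem:cone}.

Summing over $\alpha$, we obtain \eqref{gradw}, the pointwise bounds in \eqref{w1}, and
\[
|\bE|\le CP_*+CH(x')\mathbf 1_{\mathcal N}.
\]
By \eqref{good}, $\mathcal N$ meets the normal segment through $x'$ in a set of length at most $C|\bW(x')|$. Hence \eqref{Phi} and \eqref{good} give
\[
\int\Phi_{|\bD\bv|}(\bE)\le C\int P_*+C\int_{\mathcal N(t)}\frac{H(x')^2}{|\bW(x')|}\dd x\le Ce+C\|H\|_{L^2}^2\le Ce .
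\]

Each summand of $\bw$ and $\bE$ is the convolution of an integrable kernel with a bounded function that is weakly-$*$ continuous in time. It is therefore continuous, and it is bounded by $C\lambda_\alpha/\ell$. Only finitely many $\lambda_\alpha$ exceed a given positive number, so the sums converge uniformly. The jumps of $\nabla\bv$ and $h\zeta\bW\otimes\bn$ across $\Gamma$ cancel. Thus $\tv$ and $\nabla\tv$ are continuous.

\textbf{Step 3: material derivative.}
By \eqref{B1} and $\md\bar\chi=0$, we have $\md h=\Div\mathbf y$ with $\mathbf y=\hat\chi_\ell\bv-(\hat\chi\bu-\frac m2\nabla\mu)_\ell$. Since $\bv$ is Lipschitz and $\ell^{-d/2}\|\hat\chi-\chi\|_2\le C$,
\[
\|\mathbf y\|_{L^2(U(t))}\le C(\|\bu-\bv\|_2+\ell+m\|\nabla\mu\|_2).
\]
Write $\bw_\alpha=N*(hA)$ without indices, where $N$ stands for $\partial_aN^{jk}$. Then
\begin{align*}
\md\bw_\alpha={}&N*\big(\Div(A\mathbf y)-\mathbf y\cdot\nabla A\big)+N*(h\,\md A)\\
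&+\int\big(\bv(x)-\bv(y)\big)\cdot\nabla N(x-y)\,(hA)(y)\dd y .
\end{align*}
This identity holds for each smooth kernel in \eqref{pieces}, and hence after integration in $r$. The first term has $L^2$ norm at most $C\|\mathbf y\|_{L^2(2B_\alpha(t))}$. The other two are bounded by $C\int_{B_{\lambda_\alpha}(x)}|h||x-y|^{1-d}\dd y\le CP$. All terms are supported in $3B_\alpha$. Bounded overlap and \eqref{P} yield \eqref{w2}, and in particular $\partial_t\tv\in L^2(\Q_T)$.
\end{proof}

The displacement of the interface also produces a force, with coefficient
\[
\bb=\sigma\nabla\Div\bxi-[\varrho]\,\md\bv-\nabla\vartheta .
\]
This field is bounded, and Lipschitz in $U$. Put $\Lambda=|\Sg|+|\nabla\Sg|$ in $U\setminus\Gamma$, and $\Lambda=0$ outside $U$.

\begin{proposition}[Correction of the stress]\label{prop:F}
There is a symmetric Lipschitz field $\bQ_0$, supported in $\{|s|<s_0\}$ and equal to $[\Sg]$ on $\Gamma$, and a symmetric field $\bF$ with
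\begin{equation}\label{F1}
|\bF|\le CP,\qquad\int\Phi_{\Lambda^2}(\bF)\le Ce,
\end{equation}
such that, for all solenoidal $\bz\in W_0^{1,q}(\Omega)\cap L^2(\Omega)$,
\begin{equation}\label{F2}
\int(\chi-\bar\chi)\,\bb\cdot\bz\le\int(h\bQ_0+\bF):\bD\bz+C\sqrt e\,\|\bz\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat\Sg=\Sg^+-\Sg^-$, $\hat\Sigma_n=\bn\cdot\hat\Sg\bn$ and $\bQ=\Pi(\hat\Sg-\hat\Sigma_n\bI)\Pi$. The tangential stress is continuous, so $\bQ+\hat\Sigma_n\bI=[\Sg]$ on $\Gamma$. On $\Gamma$ we also have
\[
[\varrho]\md\bv=\Div\hat\Sg-[\nabla\bar\pi],\qquad[\bar\pi]=\hat\Sigma_n-\sigma\Delta s .
\]
Differentiating the second relation tangentially, we see that the curvature cancels from $\Pi\bb$:
\begin{equation}\label{tang}
\Pi\bb=\Pi\nabla\hat\Sigma_n-\Pi\Div\hat\Sg+O(|s|)\qquad\text{in }U .
\end{equation}

Take finitely many smooth functions, supported in balls $B(X,2\lambda_0)$ with $X\in\Gamma$, whose sum $\zeta_0$ equals one near $\Gamma$. Put $\bQ_0=\zeta_0(\bQ+\hat\Sigma_n\bI)$. Then
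\[
\Div(h\zeta_0\bQ)+h\zeta_0\bb=\zeta_0\big(\bQ\,\Pi\nabla h+h(\Div\bQ+\bb)\big)+O(|h||s|).
\]
By \eqref{tang}, the right-hand side is a finite sum of terms of three kinds.
\begin{enumerate}
\item[(i)] Terms $\varsigma\,\mathbf f$, where $\varsigma$ is a component of $\Sg^\pm$ or $\nabla\Sg^\pm$. Here $\mathbf f$ is linear in $h$ and $\Pi\nabla h$ with Lipschitz coefficients, and is supported in one of the balls.
\item[(ii)] Terms $\mathbf Y=h\psi\bn$, with $\psi$ Lipschitz and supported in one of the balls.
\item[(iii)] Terms bounded by $C|h||s|$. Their $L^2$ norm is at most $C\sqrt e$.
\end{enumerate}
We use the kernels with $\lambda=\lambda_0$. For a term of kind (i), take $\mathbf e=\pm\bn(X)$ with the sign of $\Sg^\pm$. The symmetric field
\[
\Psi_{ik}=\partial_jN^{jk}*f_i+\partial_jN^{ji}*f_k-\partial_jN^{ik}*f_j
\]
satisfies $\Div\Psi=\mathbf f-\lambda_0^{-1}N^0*\mathbf f$ by \eqref{N}. Since $\varsigma$ is Lipschitz, Lemma~\ref{lem:cone} gives
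\[
\varsigma\,\mathbf f=\Div(\varsigma\Psi)+O(P),\qquad|\varsigma\Psi|\le CP .
\]
In $\Omega^\pm$ we have $|\varsigma|\le\Lambda$, and in the other phase $|\Psi|\le CP_*$. Thus $|\varsigma\Psi|\le C(\Lambda P+P_*)$. For a term of kind (ii), \eqref{N} gives
\[
Y_i=\partial_i(\partial_jN^{jk}*Y_k)+\partial_jN^{jk}*(\partial_kY_i-\partial_iY_k)+\lambda_0^{-1}N^0*Y_i .
\]
The first summand is a gradient with compact support. The others are $O(P)$ by Lemma~\ref{lem:cone}, because $|\partial_kY_i-\partial_iY_k|\le Cg$.

Let $\bF$ be minus the sum of the fields $\varsigma\Psi$. Then \eqref{F1} follows from \eqref{Phi} and \eqref{P}. Multiply the decomposition by $\bz$, integrate by parts, and use $\Div\bz=0$ and $\|P\|_2\le C\sqrt e$. This gives \eqref{F2} with $h\zeta_0$ in place of $\chi-\bar\chi$. Finally, $\|\chi-\bar\chi-h\zeta_0\|_2^2\le Ce$ by \eqref{h} and \eqref{close}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

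We keep the notation of Section~\ref{sec:corr}. Put $\bz=\bu-\tv$ and
\[
\tilde\E=\int\tfrac\varrho2|\bz|^2+\I+\sigma\int\hat\chi\Div\bxi+\int(\bar\chi-\hat\chi)\vartheta .
\]
Since $\|\bw\|_2^2\le Ce$, \eqref{close} shows that
\begin{equation}\label{comp}
\E\le C\tilde\E+C\ell,\qquad\tilde\E+e+\|\bz\|_2^2\le C(\E+\ell).
\end{equation}
Let $\mathcal R=\ell+(m+\eps^{3/2})\|\nabla\mu\|_2+\|R\|_2$. The energy bound and $\delta\le\ell$ give $\int_0^T\mathcal R\dd t\le C\ell$. We call a quantity \emph{harmless} if it is bounded above by $CL(\E+\mathcal R)$. Note that $|\nabla\tv|\le CL$.

\medskip\noindent\textbf{Step 1: the relative energy inequality.}
We take \eqref{B4}, subtract \eqref{B3} with $\bet=\tv$, and add \eqref{B2} with $\phi=\frac12|\tv|^2$. The increment of $\int\frac\varrho2|\bz|^2+\I$ is then at most the time integral of
\begin{align*}
&\int\big(\bS:\bD\tv-\langle\Y,\bS':\bD'\rangle\big)-\int\nabla\tv:\mathrm d\bK-\int\varrho\bz\cdot\md\bv\\
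&\quad-\int\varrho\bz\cdot\big(\md\bw+((\bu-\bv)\cdot\nabla)\tv\big)-\int\bz\cdot(\bJ\cdot\nabla)\tv-\tfrac12\int R\,\bz\cdot\tv .
\end{align*}
The second line is harmless by \eqref{w1} and \eqref{w2}. By \eqref{strong} and \eqref{close},
\[
-\int\varrho\bz\cdot\md\bv=\int\Sg:\bD\bz-\sigma\int\bar\chi\bz\cdot\nabla\Div\bxi-[\varrho]\int(\chi-\bar\chi)\bz\cdot\md\bv+O(\mathcal R).
\]
Next we test \eqref{B1} with $\Div\bxi$ and with $\vartheta$. We have $\int\bar\chi(\bu-\bv)\cdot\nabla\vartheta=0$, since $\bar\chi\vartheta$ is Lipschitz. Therefore
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\hat\chi\Div\bxi&=\int\chi(\partial_t+\tv\cdot\nabla+\bz\cdot\nabla)\Div\bxi+O(\mathcal R),\\
\frac{\mathrm d}{\mathrm dt}\int(\bar\chi-\hat\chi)\vartheta&=\int(\bar\chi-\chi)(\md\vartheta+\bw\cdot\nabla\vartheta+\bz\cdot\nabla\vartheta)+O(\mathcal R).
\end{align*}
In the last line, the terms with $\md\vartheta$ and $\bw$ are harmless by \eqref{xi}, \eqref{w1} and \eqref{P}. Altogether,
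\begin{equation}\label{rel}
\tilde\E(t)\le\tilde\E(0)+\int_0^t\big(I_{\rm visc}+I_{\rm cap}+CL(\E+\mathcal R)\big),
\end{equation}
where
\begin{align*}
I_{\rm visc}&=\int\bS:\bD\tv-\langle\Y,\bS':\bD'\rangle+\Sg:\bD\bz+(\chi-\bar\chi)\bb\cdot\bz,\\
I_{\rm cap}&=-\int\nabla\tv:\mathrm d\bK+\sigma\int\chi(\partial_t+\tv\cdot\nabla)\Div\bxi .
\end{align*}

\medskip\noindent\textbf{Step 2: a pointwise inequality.}
Let $(\bD_*,\bS_*)\in\A(\iota)$ have norm at most $C$, and let $0\le a,b\le C$. Suppose that on bounded subsets of $\A(\iota)$
\begin{equation}\label{ab}
(\bS'-\bS_*):(\bD'-\bD_*)\ge c\big(a|\bS'-\bS_*|^2+b|\bD'-\bD_*|^2\big).
\end{equation}
We claim that, for all $(\bD',\bS')\in\A(\varphi)$ and all matrices $E,F$,
\begin{equation}\label{alg}
(\bS'-\bS_*-F):(\bD_*+E-\bD')\le C\big(\Phi_a(E)+\Phi_b(F)+|E|^{q'}+|F|^{q'}+|\varphi-\iota|\big).
\end{equation}
The supremum of the left-hand side over the graph is the gap in Fitzpatrick's inequality \cite{Fi}.

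Put $\tau=|E|+|F|$ and $Z=|\bD'|+|\bS'|$. By (A3), the left-hand side of \eqref{alg} is at most
\[
-cZ^q+C+(C+\tau)Z+(C+\tau)^2 .
\]
If $\tau\ge1$, this is at most $C\tau^{q'}$. If $\tau\le1$, it is negative for large $Z$. So we may assume that $\tau\le1$ and $Z\le C$. By (A3) we may then replace $(\bD',\bS')$ by a point of $\A(\iota)$, at the cost $C|\varphi-\iota|$; note that $|\varphi-\iota|>1$ makes \eqref{alg} trivial. By \eqref{ab}, the left-hand side is now at most
\[
\big(|\bS'-\bS_*||E|-ca|\bS'-\bS_*|^2\big)+\big(|\bD'-\bD_*||F|-cb|\bD'-\bD_*|^2\big)+|E||F| .
\]
The two brackets are bounded by $C\Phi_a(E)$ and $C\Phi_b(F)$. Also $|E||F|\le|E|^2+|F|^2\le C(\Phi_a(E)+\Phi_b(F))$. This proves \eqref{alg}.

By monotonicity, \eqref{ab} always holds with $a=b=0$. If $(\bD_*,\bS_*)=(\bD\bv,\Sg)(x,t)$ for a point of $U\setminus\Gamma$, it holds with
\begin{equation}\label{weights}
a=|\bD\bv(x,t)|,\qquad b=\Lambda(x,t)^2 .
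\end{equation}
For a graph of type (a) this is immediate, since $\Lambda$ is bounded. For type (b), difference quotients and the Lipschitz continuity of $\bD\bv^\pm$ give $\Lambda\le C|\bD\bv|^{p-2}$. Hence $\Lambda^2\le C|\bD\bv|^{p-2}$. In addition, $|\bS'-\bS_*|^2\le C(\bS'-\bS_*):(\bD'-\bD_*)$ on bounded sets.

\medskip\noindent\textbf{Step 3: the viscous term.}
Put $\tilde\Sg=\Sg+h\bQ_0+\bF$. By \eqref{F2},
\begin{equation}\label{visc}
I_{\rm visc}\le\int\big\langle\Y,(\bS'-\tilde\Sg):(\bD\tv-\bD')\big\rangle+C(\E+\ell).
\end{equation}
Outside $U$ we have $(\bD\tv,\tilde\Sg)=(\bD\bv,\Sg)$. Where $\chi^*=\bar\chi$, the integrand is at most $C|\varphi-\iota|$ by \eqref{alg}. The rest of $\Omega\setminus U(t)$ has measure at most $Ce$, and there the integrand is bounded above by (A3).

In $U$ we choose a base point on the graph $\A(\iota)$ of the phase that the generalized solution occupies:
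\[
(\bD_*,\bS_*)=\begin{cases}(\bD\bv,\Sg)(x,t)&\text{if }\chi^*=\bar\chi,\\
(\bD\bv^\pm,\Sg^\pm)(x',t)&\text{if }\chi^*\ne\bar\chi\text{ and }\iota=\pm1.\end{cases}
\]
In both cases,
\[
(\bD_*,\bS_*)=(\bD\bv,\Sg)+(\chi^*-\bar\chi)\big([\bD\bv],[\Sg]\big)(x',t)+O(|\chi^*-\bar\chi||s|).
\]
We compare this with \eqref{gradw} and with the definition of $\tilde\Sg$, using $h=(\hat\chi_\ell-\chi^*)+(\chi^*-\bar\chi)$. We find
\[
|\bD\tv-\bD_*|\le|\bE|+C\omega,\qquad|\tilde\Sg-\bS_*|\le|\bF|+C\omega,\qquad\omega=|\hat\chi_\ell-\chi^*|+|\chi^*-\bar\chi||s| .
\]
The function $\omega$ is bounded, and $\int_{U(t)}\omega\le Ce$. Apply \eqref{alg} with the weights \eqref{weights} where $\chi^*=\bar\chi$, and with $a=b=0$ elsewhere. By \eqref{Phi}, the integrand in \eqref{visc} is at most
\[
C\big(\Phi_{|\bD\bv|}(\bE)+\Phi_{\Lambda^2}(\bF)+|\chi^*-\bar\chi|P+P^{q'}+\omega+|\varphi-\iota|\big).
\]
By \eqref{w1}, \eqref{F1}, \eqref{P} and \eqref{close}, the integral of this function is at most $CLe$. So $I_{\rm visc}$ is harmless.

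\medskip\noindent\textbf{Step 4: the capillary term.}
Since $\tv$ is solenoidal,
\[
(\partial_t+\tv\cdot\nabla)\Div\bxi=\Div\big(\partial_t\bxi+(\tv\cdot\nabla)\bxi-(\bxi\cdot\nabla)\tv\big).
\]
The field in brackets is continuous and has compact support, so we may integrate by parts against $\chi$. Write $\bK=\sigma\int\bnu\otimes\bnu\dd\V_t+\bK'$. Rearranging, we get
\begin{align*}
I_{\rm cap}=-\int\nabla\tv:\mathrm d\bK'-\sigma\int\Big[&(\bnu-\bxi)\cdot\nabla\tv\,(\bnu-\bxi)+\tfrac12(\partial_t+\tv\cdot\nabla)|\bxi|^2\\
&+(\bnu-\bxi)\cdot\big(\partial_t\bxi+(\tv\cdot\nabla)\bxi+(\nabla\tv)^T\bxi\big)\Big]\dd\V_t .
\end{align*}
As $\bW\cdot\bxi=0$, we have $(\nabla\tv)^T\bxi=(\nabla\bv)^T\bxi+\bE^T\bxi$. By \eqref{xi}, \eqref{tilt} and \eqref{w1}, the square bracket is bounded in modulus by
\[
CL(1-\bxi\cdot\bnu)+CP(1-\bxi\cdot\bnu)^{1/2}.
\]
Its integral is at most $CLe$ by \eqref{P}. For a varifold solution $\bK'=\bM_t$, and this term contributes at most $CL\X$.

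For $\eps>0$ we have $\bK'=\mathfrak z\,\bnu\otimes\bnu\dd x$, where $\mathfrak z=|\nabla\varphi|\,\mathfrak d$ and $\mathfrak d=\eps|\nabla\varphi|-\gamma$. The function $\psi=\bxi\cdot\nabla\bv\,\bxi$ is Lipschitz by \eqref{W}, and
\[
|\bnu\cdot\nabla\tv\,\bnu-\psi|\le CL|\bnu-\bxi|+CP .
\]
From $\eps|\nabla\varphi|\le|\mathfrak d|+(\eps\gamma|\nabla\varphi|)^{1/2}$ we get $|\mathfrak z|\le\mathfrak d^2/\eps+|\mathfrak d|(\sigma|\nabla\chi|/\eps)^{1/2}$. So \eqref{squares}, \eqref{tilt} and \eqref{P} allow us to replace $\bnu\cdot\nabla\tv\,\bnu$ by $\psi$, at the cost $CLe$. Finally,
\[
\mathfrak z=-\frac\gamma\eps(\gamma-\eps\bxi\cdot\nabla\varphi)+\frac{\mathfrak d^2}\eps+\sigma(1-\bxi\cdot\bnu)|\nabla\chi| .
\]
The last two terms have integral at most $C\X$. The integral of the first against $\psi$ is harmless by Lemma~\ref{lem:equi}. So $I_{\rm cap}$ is harmless.

\medskip\noindent\textbf{Step 5: conclusion.}
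By \eqref{rel} and \eqref{comp},
\[
\E(t)\le C\E(0)+C|\log\ell|\Big(\ell+\int_0^t\E\Big)\qquad\text{for a.e. }t .
\]
The left-hand side does not depend on $\ell$, and the right-hand side is continuous in $\ell$. Using a countable dense set of values, we may therefore take the exceptional set of times independent of $\ell$.

Let $y_0>\E(0)+\delta^{1/(d+2)}$ and $y(t)=y_0+\int_0^t\E$. As long as $y(t)\le\ell_0$ we may choose $\ell=y(t)$. This gives $y'=\E\le Cy|\log y|$, and hence $y(t)\le y_0^{\exp(-Ct)}$. If $y_0$ is small, $y$ stays below $\ell_0$ on $[0,T]$. Otherwise we use that $\E$ is bounded. In either case,
\[
\E(t)\le C\big(\E(0)+\delta^{1/(d+2)}\big)^{\theta_0}\qquad\text{for a.e. }t\in(0,T),
\]
with some $\theta_0>0$. Together with \eqref{equiv} and $\eps^3=m\cdot(\eps^3/m)$, this proves the estimates in Theorems~\ref{thm:unique} and~\ref{thm:limit}.

It remains to consider a varifold solution with the data of the classical solution. Then $\E=0$, so $\bu=\bv$, $\chi=\bar\chi$ and $\bM=0$. By \eqref{tilt}, $\V_t$ is concentrated on $\{x\in\Gamma(t),\ \bnu=\bn\}$. Its first moment then shows that it has multiplicity one.

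Subtracting the two momentum equations and using density, we obtain $\int_{\Q_t}(\bS-\Sg):\bD\bv=0$. Comparing \eqref{B4} with the energy identity of the classical solution now gives
\[
\int_{\Q_t}\big\langle\Y,(\bS'-\Sg):(\bD'-\bD\bv)\big\rangle\le0 .
\]
By (A4), this implies the assertions on $\Y$.\qed

\appendix
\section{Appendix: Equipartition of Energy}\label{app:equi}

Let $\eps>0$, and put $\ba=\eps\nabla\varphi-\gamma\bxi$ and $a=\gamma-\eps\bxi\cdot\nabla\varphi=(1-|\bxi|^2)\gamma-\bxi\cdot\ba$. By \eqref{squares} and the energy bound,
\begin{equation}\label{aa}
\|\ba\|_2^2+\|a\|_2^2+\int(1-|\bxi|^2)\gamma^2\le C\eps e,\qquad\|\gamma\|_2^2\le C\eps .
\end{equation}

\begin{lemma}\label{lem:equi}
If $\|\psi\|_{W^{1,\infty}(\Omega)}\le C$, then for a.e.\ $t$
\[
\Big|\frac1\eps\int\psi\gamma a\Big|\le CL\big(e+\eps^{3/2}\|\nabla\mu\|_2\big).
\]
\end{lemma}

\begin{proof}
Insert $\eps\nabla\varphi=\ba+\gamma\bxi$ into the weak equation for $\mu$ and integrate by parts. We set $\gamma'=0$ outside $(-1,1)$. Since $f'=\gamma\gamma'$ on $(-1,1)$, we obtain for $\phi\in H^1(\Omega)$
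\begin{equation}\label{mu}
\int\mu\phi=\int\ba\cdot\nabla\phi+\phi\Big(\frac{\gamma'a}\eps-\gamma\Div\bxi\Big)+\frac1\eps\int_{\{|\varphi|\ge1\}}f'(\varphi)\phi .
\end{equation}

\textbf{Step 1: the chemical potential in the layer.}
Take $\phi=\min\{\mu_+,k\}\,\omega_j(\varphi)$. Here $\omega_j$ is Lipschitz and nonincreasing, equals $1$ on $(-\infty,1]$, and vanishes on $[1+1/j,\infty)$. The term containing $\omega_j'$ is nonpositive, since $\ba=\eps\nabla\varphi$ where $\varphi>1$. The integral over $\{\varphi\le-1\}$ is nonpositive by (A1). The integral over $\{\varphi\ge1\}$ tends to zero as $j\to\infty$.

Let $j\to\infty$ and then $k\to\infty$, and treat $\mu_-$ symmetrically. For $Y=\|\mu\|_{L^2(\{|\varphi|<1\})}$ this gives
\[
Y^2\le C\|\ba\|_2\|\nabla\mu\|_2+CY(\eps^{-1}\|a\|_2+\|\gamma\|_2).
\]
By \eqref{aa} and $\eps\le\ell\le e\le C$,
\begin{equation}\label{Ymu}
\eps Y^2\le C\big(e+\eps^{3/2}\|\nabla\mu\|_2\big).
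\end{equation}

\textbf{Step 2: a nonlinear test function.}
Define $Z$ on $[-1,1]$ by $Z'=\gamma^{-1}\mathbf 1_{\{|\tau|<1-\ell\}}$ and $\int_{-1}^1Z=0$. Put $\Theta=\gamma Z$ and $\Xi(\tau)=\int_{-1}^\tau Z$. We extend all three functions by zero. Then
\[
|Z|+|\Theta'|\le CL,\qquad|\Theta|+|\Xi|\le CL\gamma,\qquad\Theta'\gamma-\Theta\gamma'=\gamma\mathbf 1_{\{|\tau|<1-\ell\}}.
\]
Take $\phi=\psi\Theta(\varphi)$ in \eqref{mu}, and use $\eps\,\ba\cdot\nabla\varphi=|\ba|^2+(1-|\bxi|^2)\gamma^2-\gamma a$. By \eqref{aa},
\[
\frac1\eps\int_{\{|\varphi|<1-\ell\}}\psi\gamma a=-\int\mu\psi\Theta(\varphi)+O(Le).
\]
Now $\Theta(\varphi)=Z(\varphi)a+\eps\bxi\cdot\nabla\Xi(\varphi)$ almost everywhere. Integrating the second part by parts, we obtain
\[
\Big|\int\mu\psi\Theta(\varphi)\Big|\le CL\sqrt{\eps e}\,Y+CL\eps^{3/2}(Y+\|\nabla\mu\|_2).
\]
By \eqref{Ymu}, this has the required bound.

\textbf{Step 3: the tails.}
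Let $\mathcal T=\{1-\ell\le|\varphi|<1\}$. The primitive of $\gamma\mathbf 1_{\{|\tau|\ge1-\ell\}}$ is $O(\ell^2)$, so integration by parts gives $\int_{\mathcal T}\gamma\,\bxi\cdot\nabla\varphi=O(\ell^2)$. Since $\gamma^2=\gamma a+\eps\gamma\bxi\cdot\nabla\varphi$, Young's inequality and \eqref{aa} yield $\int_{\mathcal T}\gamma^2\le C\eps e$. Hence $\eps^{-1}\int_{\mathcal T}\gamma|a|\le Ce$.
\end{proof}

\section{Appendix: Constitutive Laws and the Modified Density}\label{app:laws}

For the power law with any $p>1$, the standard inequalities
\[
(\bS_1-\bS_2):(\bD_1-\bD_2)\sim(|\bD_1|+|\bD_2|)^{p-2}|\bD_1-\bD_2|^2\sim(|\bD_1|+|\bD_2|)^{2-p}|\bS_1-\bS_2|^2
\]
show that the graph has type (a) if $p\le2$, and type (b) if $p>2$. For the yield part of \eqref{HB}, let $|\mathbf N_i|\le1$ and $\mathbf N_i:\bD_i=|\bD_i|$. Then
\[
(\mathbf N_1-\mathbf N_2):(\bD_1-\bD_2)\ge|\bD_2|(1-\mathbf N_1:\mathbf N_2)\ge\tfrac12|\bD_2|\,|\mathbf N_1-\mathbf N_2|^2 .
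\]
So any sum of a yield term and power laws with $p\le2$ has type (a). This includes the Bingham, Herschel-Bulkley and Casson laws. Laws that are Lipschitz and strongly monotone on bounded sets, such as Carreau's, also have type (a).

All these laws satisfy the coercivity in (A3) for some $q$. Given two of them, one may define $\A(\tau)$ by $\bS=\kappa(\tau)\bS^++(1-\kappa(\tau))\bS^-$. Here $\kappa$ is Lipschitz with values in $[0,1]$, $\kappa(1)=1$ and $\kappa(-1)=0$. Then (A3) holds by the convexity of $|\cdot|^q$.

\begin{proof}[Proof of Corollary~\ref{cor}]
The main theorem of \cite{AB} applies to the given stress and density. It requires $|f'''(\tau)|\le C(1+|\tau|)$, $f''$ bounded below, $\bu(0)\in L^2_\sigma$, and $\varphi(0)\in B^3_{2,4}$ with the Neumann condition. All of this holds here. The theorem provides a solution with
\[
\bu\in L^\infty(0,T;L^2_\sigma)\cap L^p(0,T;W^{1,p}_0),\qquad\varphi\in W^{1,4}(0,T;L^2)\cap L^4(0,T;W^{4,2}).
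\]
This regularity gives \eqref{B1} and \eqref{B2}, and it gives \eqref{B3} by density. The approximations in \cite{AB} satisfy the energy inequality, and their symmetric gradients converge almost everywhere. So \eqref{B4} follows by lower semicontinuity.

For the given data, $\err(0)\le C\eps$. By Theorem~\ref{thm:limit}, it suffices to show that $\|R\|_{L^1L^2}\to0$ as $\kappa\to\infty$ for fixed $\eps$. In the rest of the proof, constants may depend on $\eps$ but not on $\kappa$. The initial energy does not depend on $\kappa$, so $Y=1+\|\nabla\mu\|_2$ is bounded in $L^2(0,T)$.

The mean $\bar\varphi$ of $\varphi$ is conserved and lies in $(-1,1)$. Hence $f'(\tau)(\tau-\bar\varphi)\ge c|f'(\tau)|-C$. Testing the equation for $\mu$ with $\varphi-\bar\varphi$ gives $\|f'(\varphi)\|_1\le CY$, and therefore $\|\mu\|_6\le CY$. The function $f'(\tau)+\tau$ is nondecreasing. Testing with $(f'(\varphi)+\varphi)^5$ and using elliptic regularity gives $\|\varphi\|_{W^{2,6}}\le CY$. Interpolation with the bound in $H^1$ yields
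\[
\|\nabla\varphi\|_\infty\le CY^{3/4}.
\]
Let $\varrho$ be affine on $[-1-2b,1+2b]$. If $R(t)\ne0$, then $|\varphi(t)|>1+2b$ somewhere. Thus $|\varphi(t)|>1+b$ on a set of measure at least $cY^{-9/4}$. The energy bound then forces $Y\ge c\kappa^{4/9}$. At all times, therefore,
\[
\|R\|_2\le C\|\nabla\varphi\|_\infty Y\,\mathbf 1_{\{Y\ge c\kappa^{4/9}\}}\le C\kappa^{-1/9}Y^2 .
\]
Integration in time completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A07} H.~Abels. On generalized solutions of two-phase flows for viscous incompressible fluids. \emph{Interfaces Free Bound.}, 9:31--65, 2007.
\bibitem{AB} H.~Abels and D.~Breit. Weak solutions for a non-Newtonian diffuse interface model with different densities. \emph{Nonlinearity}, 29:3426--3453, 2016. arXiv:1509.05663.
\bibitem{ADG} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.}, 15:453--480, 2013.
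\bibitem{ADT} H.~Abels, L.~Diening, and Y.~Terasawa. Existence of weak solutions for a diffuse interface model of non-Newtonian two-phase flows. \emph{Nonlinear Anal. Real World Appl.}, 15:149--157, 2014.
\bibitem{AFLM} H.~Abels, M.~Fei, Y.~Liu, and M.~Moser. Higher order convergence for the sharp interface limit of 3D Navier-Stokes/Allen-Cahn systems. arXiv:2606.30532.
\bibitem{AFeM} H.~Abels, M.~Fei, and M.~Moser. Sharp interface limit for a Navier-Stokes/Allen-Cahn system in the case of a vanishing mobility. arXiv:2304.12096.
\bibitem{AFM} H.~Abels, J.~Fischer, and M.~Moser. Approximation of classical two-phase flows of viscous incompressible fluids by a Navier-Stokes/Allen-Cahn system. \emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2311.02997.
\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.
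\bibitem{AL} H.~Abels and D.~Lengeler. On sharp interface limits for diffuse interface models for two-phase flows. \emph{Interfaces Free Bound.}, 16:395--418, 2014.
\bibitem{BGMS} M.~Bul\'{\i}\v{c}ek, P.~Gwiazda, J.~M\'alek, and A.~\'Swierczewska-Gwiazda. On unsteady flows of implicitly constituted incompressible fluids. \emph{SIAM J. Math. Anal.}, 44:2756--2801, 2012.
\bibitem{FH} J.~Fischer and S.~Hensel. Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.}, 236:967--1087, 2020.
\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon. Convergence rates of the Allen-Cahn equation to mean curvature flow: a short proof based on relative entropies. \emph{SIAM J. Math. Anal.}, 52:6222--6233, 2020.
\bibitem{Fi} S.~Fitzpatrick. Representing monotone operators by convex functions. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 20:59--65, 1988.
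\bibitem{HL} S.~Hensel and Y.~Liu. The sharp interface limit of a Navier-Stokes/Allen-Cahn system with constant mobility: convergence rates by a relative energy approach. \emph{SIAM J. Math. Anal.}, 55, 2023.
\bibitem{HS} M.~Hieber and H.~Saito. Strong solutions for two-phase free boundary problems for a class of non-Newtonian fluids. arXiv:1509.03428.
\bibitem{KPW} M.~K\"ohne, J.~Pr\"uss, and M.~Wilke. Qualitative behaviour of solutions for the two-phase Navier-Stokes equations with surface tension. \emph{Math. Ann.}, 356:737--792, 2013.
\bibitem{Pl} P.~I. Plotnikov. Generalized solutions to a free boundary problem of motion of a non-Newtonian fluid. \emph{Siberian Math. J.}, 34:704--716, 1993.
\bibitem{Re} Yu.~G. Reshetnyak. Estimates for certain differential operators with finite-dimensional kernel. \emph{Siberian Math. J.}, 11:315--326, 1970.
\bibitem{Sm} K.~T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.}, 188:53--77, 1970.
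\end{thebibliography}

\end{document}
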